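\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\IH}{\mathbb{H}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title{Sharp neighbourhoods of pleating rays in the Riley slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elzenaar, Martin and Schillewaert showed that every Farey polynomial has an inverse branch carrying the half-plane $\Re z<-2$ into the Riley slice. We prove that this branch is univalent on a slit plane, and that it carries the much larger region
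\[
\Re z<-2+\max\bigl\{(|\Im z|/2)^{2/3},\ |\Im z|/2,\ |\Im z|^2/16\bigr\}
\]
into the slice. Among regions which work for all slopes, this one is optimal up to bounded distance, and it is exactly optimal at infinitely many boundary points. The largest sector which works for all slopes has opening precisely $\pi+2\arctan\frac12$.

The new neighbourhoods cover the slice, and a simple descent of the Farey tree finds one containing any given non-real point of it.
\end{abstract}

\section{Introduction}

Two parabolic M\"obius transformations with different fixed points generate, after conjugation, one of the groups
\[
\Gamma_\mu=\left\langle X=\begin{pmatrix}1&1\\0&1\end{pmatrix},\ Y_\mu=\begin{pmatrix}1&0\\ \mu&1\end{pmatrix}\right\rangle,\qquad \mu\in\IC\setminus\{0\}.
\]
The search for explicit sets of parameters for which $\Gamma_\mu$ is free goes back to Sanov \cite{Sanov}, and was taken much further by Lyndon and Ullman \cite{LU}. The \emph{Riley slice} $\cR$ is the set of $\mu$ for which $\Gamma_\mu$ is discrete and the quotient of its ordinary set is a four-times punctured sphere. It is an open set, invariant under $\mu\mapsto\bar\mu$ and $\mu\mapsto-\mu$.

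Keen and Series \cite{KS}, with corrections by Komori and Series \cite{KoS}, found a dense family of curves in $\cR$, the \emph{rational pleating rays}. The ray of slope $r$ is a branch of the preimage of $(-\infty,-2)$ under the \emph{Farey polynomial} $P_r$. To certify that a given point lies in $\cR$ one needs open sets in place of curves. These are supplied by the main theorem of Elzenaar, Martin and Schillewaert \cite{EMS}: a branch of $P_r^{-1}$ maps the half-plane $\{\Re z<-2\}$ into $\cR$. On the basis of computer pictures, they suggested that the half-plane might be widened to a sector of opening $5\pi/3$.

That theorem is restated in the survey \cite{EMS3}, and we know of no larger region which has been shown to work for all slopes. Two other results are close to ours. Elzenaar \cite{Elz} covers quite general deformation spaces by semi-algebraic thickenings of pleating varieties, built from fundamental domains. Miyachi \cite{Miy} proved that each rational boundary point of the Bers, Earle and Maskit slices is cusp shaped; see \cite{EMS2} for a discussion of the Riley slice, where the constant describing the shape depends on the cusp.

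\paragraph{Main results.}
Theorem~\ref{thm:univalent} identifies the relevant branch $\Psi_r$ of $P_r^{-1}$ by explicit inequalities, and shows that it is univalent on $\IC\setminus[2,\infty)$. Our main result, Theorem~\ref{main}, says that $\Psi_r(\cD)\subset\cR$ for every slope $r$, where
\begin{equation}\label{eq:D}
\cD=\{z:\Re z<-2+\omega(|\Im z|)\},\qquad
\omega(\eta)=\max\Bigl\{\Bigl(\frac\eta2\Bigr)^{2/3},\ \frac\eta2,\ \frac{\eta^2}{16}\Bigr\}.
\end{equation}
The theorem of \cite{EMS} is the same statement with $\omega=0$. The region $\cD$ fills the full angle $2\pi$ both at $-2$ and at infinity.

Theorem~\ref{thm:sharp} shows that the exponent $2/3$ and the coefficients in the terms $\eta/2$ and $\eta^2/16$ cannot be improved. This settles the question about sectors (Corollary~\ref{cor:sector}): the best opening is $\pi+2\arctan\frac12\approx233.13^\circ$, so $5\pi/3$ is too large. Finally, Theorem~\ref{thm:descent} turns the main theorem into a necessary and sufficient condition for membership of $\cR$.

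\paragraph{Structure of the paper.}
Section~\ref{sec:FWP} records the results we quote and introduces square roots of the polynomials $2-P_r$. Section~\ref{sec:branch} constructs the branches $\Psi_r$. In Section~\ref{sec:N} we state the results on neighbourhoods, explain the idea behind them, and compare them with the Lyndon--Ullman cone. The main theorem is proved in Section~\ref{sec:proof}, without using the theorem of \cite{EMS}. Theorems~\ref{thm:sharp} and~\ref{thm:descent} are proved in Section~\ref{sec:last}.

\paragraph{Future work.}
We do not determine the largest region which works for all slopes exactly, and we do not expect the coefficient of $\eta^{2/3}$ in \eqref{eq:D} to be optimal. We also do not treat groups with elliptic generators.

\section{Farey words and polynomials}\label{sec:FWP}

A \emph{slope} is a rational number $r=p/q\in[0,1]$ in lowest terms, and we write $q_r=q$. The \emph{Farey word} $W_r$ is a cyclically reduced word of length $2q_r$ in $X$ and $Y_\mu$, representing the simple closed curve of slope $r$ on the four-times punctured sphere \cite{KS,KoS}. Its trace is $P_r(\mu)$. We label slopes as in the table of \cite{EMS}, so $P_0=2+\mu$, $P_1=2-\mu$ and $P_{1/2}=2+\mu^2$.

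\begin{notation}
We write $\IH=\{\Im\mu>0\}$ and $\Pi=\{\Re t>0\}$. Square roots and arguments take their principal values.
\end{notation}

The following theorem collects everything that we need from the geometry of Kleinian groups.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item For $0<r<1$, the component of $P_r^{-1}((-\infty,-2))$ with asymptotic direction $e^{i\pi(1-r)}$ lies in $\cR$, and it ends at a point of $\partial\cR$ where $P_r=-2$. This arc and its complex conjugate form the pleating ray of slope $r$. The rays of slopes $0$ and $1$ are $(-\infty,-4)$ and $(4,\infty)$.
\item The rational pleating rays are dense in $\cR$.
\item Their endpoints, called \emph{cusps}, are dense in $\partial\cR$.
\item If $\mu\in\cR$, then $P_r(\mu)\notin[-2,2]$ for every slope $r$, and $|P_r(\mu)|\to\infty$ as $q_r\to\infty$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorems 4.1 and 5.2]{KS}, as corrected in \cite[Theorem 2.4]{KoS}. Part (3) is McMullen's theorem on the density of cusps \cite{McM} in the setting of the Riley slice; see \cite{CCHS,OM}, and \cite{KMS} for the uniqueness of the cusp group of a given slope. For (4), recall that when $\mu\in\cR$ the group $\Gamma_\mu$ is free and geometrically finite, and its parabolics are conjugate to powers of the generators \cite{MS,KS}. So the $W_r$ are loxodromic. Words of different lengths $2q_r$ are not conjugate, and there are only finitely many closed geodesics below any given length.

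\subsection{The Farey tree}

Each slope $0<r<1$ is the mediant $r^-\oplus r^+$ of a unique pair of Farey neighbours $r^-<r^+$, its \emph{parents}. We write $r^\circ$ for the other common neighbour of $r^-$ and $r^+$, with $(1/2)^\circ=1/0$. The \emph{ancestors} of $r$ are its parents, their parents, and so on back to $0$ and $1$. We use the following standard facts.
\begin{itemize}
\item A slope $0<c<1$ is $r$ or an ancestor of $r$ if and only if $c^-<r<c^+$.
\item The ancestors greater than $r$ are $r^+,(r^+)^+,\dots,1$, and similarly on the left.
\item If $r\ne1/2$, then one parent of $r$, the \emph{younger}, has strictly larger denominator than the other. Its own parents are the other parent of $r$ and $r^\circ$.
\end{itemize}

\subsection{Square roots of the Farey polynomials}

For $\mu\in\overline\IH$ put $\phi_{1/0}=0$, $\phi_0=-i\sqrt\mu$ and $\phi_1=\sqrt\mu$. Define $\phi_r$ for $0<r<1$ by the first of the relations
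\begin{equation}\label{eq:markoff}
\phi_r+\phi_{r^\circ}=\phi_{r^-}\phi_{r^+},\qquad
\phi_r\,\phi_{r^\circ}=\phi_{r^-}^2+\phi_{r^+}^2 .
\end{equation}
Given the first relation, the second says that $(\phi_{r^-},\phi_{r^+},\phi_{r^\circ})$, or equivalently $(\phi_{r^-},\phi_{r^+},\phi_r)$, solves the Markoff equation $u^2+v^2+w^2=uvw$. This holds for $r=1/2$, and hence for all $r$ by induction. Thus $\phi$ is a \emph{Markoff map} in the sense of Bowditch \cite{Bow}. The use of these maps for groups with two parabolic generators, and the identity in the next lemma, are well known; see \cite{ASWY,Che}.

\begin{lemma}\label{lem:basic}
For every slope $r=p/q$ we have
\begin{equation}\label{eq:sym}
P_r=2-\phi_r^2,\qquad \phi_{1-r}(-\bar\mu)=\overline{\phi_r(\mu)}.
\end{equation}
Moreover $\phi_r$ is a polynomial of degree $q$ in $\sqrt\mu$. If $\mu=Re^{i\pi(1-\sigma)}$ with $0\le\sigma\le1$, then uniformly in $\sigma$,
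\begin{equation}\label{eq:asymp}
\phi_r(\mu)=R^{q/2}\bigl(e^{i\pi q(r-\sigma)/2}+o(1)\bigr)\qquad(R\to\infty).
\end{equation}
\end{lemma}
\begin{proof}
The Farey polynomials satisfy $P_r+P_{r^\circ}+P_{r^-}P_{r^+}=8$ with $P_{1/0}=2$; see \cite{EMS2}, where the sign of $\mu$ is opposite to ours. By \eqref{eq:markoff}, the functions $2-\phi_r^2$ satisfy the same recursion, and they have the same initial values. The symmetry follows by induction. So does the fact that $\phi_r$ has leading term $(-i)^{q-p}(\sqrt\mu)^q$, which gives \eqref{eq:asymp}.
\end{proof}

We shall often walk around a fixed slope $0<c\le1$. Put $c_0=c^+$ and $c_1=c^-$, or $c_0=1/0$ and $c_1=0$ if $c=1$. For $j\ge1$ put $c_{j+1}=c_j\oplus c$, so that $c_1<c_2<\cdots$ and $c_j\to c$. With $t=\phi_c$ and $w_j=\phi_{c_j}$, the relations \eqref{eq:markoff} become
\begin{equation}\label{eq:fan}
w_{j-1}+w_{j+1}=t\,w_j,\qquad w_{j-1}w_{j+1}=t^2+w_j^2 .
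\end{equation}

\section{Inverse branches of Farey polynomials}\label{sec:branch}

\subsection{Univalence}

Both $\phi_0$ and $\phi_1$ have positive real part on $\IH$. Put $H_0=H_1=\IH$, and for $0<r<1$ put
\[
H_r=\{\mu\in\IH:\ \Re\phi_c(\mu)>0\text{ for $c=r$ and for every ancestor $c$ of $r$}\}.
\]

\begin{theorem}\label{thm:univalent}
For $0<r<1$, the function $\phi_r$ maps $H_r$ conformally onto $\Pi$, and $\Re\phi_r=0$ on $\partial H_r$.
\end{theorem}
\begin{proof}
We use induction on $q=q_r$, and prove the following statement at the same time:
\begin{itemize}
\item[$(*)$] if points $Re^{i\pi(1-\sigma)}$ of $H_r$ tend to $\infty$ and $\sigma\to\sigma_0$, then $|\sigma_0-r|\le1/q$.
\end{itemize}
For $r=1/2$ everything is clear, since $H_{1/2}=\IH$ and $\phi_{1/2}=-i\mu$. Otherwise let $c$ be the younger parent of $r$, so that $H_r=\{\mu\in H_c:\Re\phi_r>0\}$.

We claim that $\Re\phi_r\le0$ on $\partial H_c$. At a point of $\partial H_c$ we have $\phi_c=iT$ with $T$ real. Put $w=\phi_r$ and $w'=\phi_{r^\circ}$. Then $\Re w'\ge0$, because $r^\circ$ is a parent of $c$. Eliminating the other parent of $r$ from \eqref{eq:markoff} gives
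\[
(w+\rho w')(w+\rho^{-1}w')=w^2+(2+T^2)ww'+w'^2=-T^4,
\]
where $\rho\ge1$ is defined by $\rho+\rho^{-1}=2+T^2$. If $\Re w>0$, both factors on the left lie in $\Pi$. A product of two points of $\Pi$ does not lie in $(-\infty,0]$, so the claim follows.

Consequently $\Re\phi_r=0$ on $\partial H_r$. Since $\phi_r\to\infty$ at infinity, the map $\phi_r:H_r\to\Pi$ is proper.

To prove $(*)$, use the inductive hypothesis and $q+1\le2q_c$ to get
\[
|\sigma_0-r|\le\frac1{q_c}+\frac1{qq_c}\le\frac2q .
\]
By \eqref{eq:asymp} we also have $\cos(\pi q(r-\sigma_0)/2)\ge0$. Hence $|\sigma_0-r|\le1/q$.

It remains to show that the proper map $\phi_r$ has degree one. For large $x>0$, the equation $\phi_r=x$ has $q$ simple roots in the variable $\sqrt\mu$. Their arguments tend to $\pi(1-r)/2+2\pi k/q$, one for each $k$ modulo $q$. These directions correspond to $\sigma_0=r-4k/q$, so by $(*)$ only the root with $k=0$ can lie in $H_r$. That root does lie in $H_r$ for large $x$, by \eqref{eq:asymp}, because $|d-r|<1/q_d$ for every ancestor $d$ of $r$.
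\end{proof}

Let $\psi_r:\Pi\to H_r$ be the inverse of $\phi_r$, and put
\[
\Psi_r(z)=\psi_r\bigl(\sqrt{2-z}\,\bigr),\qquad z\in\IC\setminus[2,\infty).
\]
This is a univalent branch of $P_r^{-1}$. For the two remaining slopes put $\Psi_0(z)=z-2$ and $\Psi_1(z)=2-z$.

For $0<r<1$, the arc $\psi_r((2,\infty))$ is a component of $P_r^{-1}((-\infty,-2))$ with asymptotic direction $e^{i\pi(1-r)}$. By Theorem~\ref{thm:known} it is the part of the pleating ray in $\IH$, and \emph{the cusps in $\IH$ are the points $\psi_r(2)$}. The continuation of the rays beyond the cusps is described in \cite{ASWY} in terms of cone manifolds; we do not need that description.

\subsection{Signs along a ray}

\begin{lemma}\label{lem:sign}
Let $0<r<1$ and $\mu\in H_r$. If $\Im\phi_r\ge0$ then $\Im\phi_{r^+}>0$, and if $\Im\phi_r\le0$ then $\Im\phi_{r^-}<0$.
\end{lemma}
\begin{proof}
We use induction on $q_r$. By \eqref{eq:sym} it is enough to prove the first statement. It is trivial if $r^+=1$, so suppose that $c=r^+<1$. In the notation of \eqref{eq:fan}, we have $r=c_k$ for some $k\ge2$, and $w_0,\dots,w_k\in\Pi$ throughout $H_r$.

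Suppose that $\phi_c$ is real at some point of $H_r$. There $\Im w_0>0>\Im w_1$, by the inductive hypothesis for $c$, so $\Im(\bar w_0w_1)<0$. The linear recurrence in \eqref{eq:fan} has real coefficients, so $\Im(\bar w_jw_{j+1})$ does not depend on $j$. Hence $\arg w_j$ decreases for $0\le j\le k$, and $\Im\phi_r=\Im w_k<0$.

It follows that $\Im\phi_c$ has no zero on the connected set $\psi_r(\{t\in\Pi:\Im t\ge0\})$. It is positive there, since by \eqref{eq:asymp} we have $\arg\phi_c(\psi_r(x))\to\pi/(2q_r)$ as $x\to+\infty$.
\end{proof}

Applying the lemma repeatedly gives the following.

\begin{corollary}\label{cor:sign}
Let $0<s<1$ and $\mu=\psi_s(x)$ with $x>0$. For every ancestor $c$ of $s$, the number $\Im\phi_c(\mu)$ is non-zero and has the sign of $c-s$.
\end{corollary}

This sign pattern is akin to the positive orientation of the tetrahedra in the layered triangulations studied by Gu\'eritaud \cite{Gue}.

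\section{Neighbourhoods of rational pleating rays}\label{sec:N}

The region $\cD$ of \eqref{eq:D} is open and connected, and it is disjoint from $[-2,\infty)$. Here is our main result.

\begin{theorem}\label{main}
For every slope $r$ we have $\Psi_r(\cD)\subset\cR$.
\end{theorem}

Call a point $z\in\IC\setminus[2,\infty)$ \emph{obstructed} if $\Psi_r(z)\notin\cR$ for some slope $r$. Theorem~\ref{main} says that $\cD$ contains no obstructed point.

\begin{theorem}\label{thm:sharp}\
\begin{enumerate}
\item For every integer $k\ge0$, the points $4k^2-2\pm8ik$ of $\partial\cD$ are limits of obstructed points.
\item There is a constant $K$ such that every point of $\partial\cD$ is within distance $K$ of an obstructed point.
\item There are obstructed points $z_n\to-2$ with $|\Im z_n|\sim\pi^{-1}(\Re z_n+2)^{3/2}$.
\end{enumerate}
\end{theorem}

Part (3) agrees with the shape of the cusp at $\mu=4$ stated in \cite{EMS2}.

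For $\mu\in\IH$, the \emph{descent} is the following procedure. Begin with $r=1/2$, and at each step compute $w=\phi_r(\mu)$ from \eqref{eq:markoff}.
\begin{itemize}
\item If $\Re w>2$, stop and \emph{accept}.
\item If $\Re w\le0$ or $w\in(0,2]$, stop and \emph{reject}.
\item Otherwise replace $r$ by $r^-\oplus r$ if $\Im w>0$, and by $r\oplus r^+$ if $\Im w<0$.
\end{itemize}

\begin{theorem}\label{thm:descent}
For $\mu\in\IH$ the following are equivalent.
\begin{enumerate}
\item $\mu\in\cR$.
\item There is a slope $0<r<1$ such that $\Re\phi_r(\mu)>2$ and $\Re\phi_c(\mu)>0$ for every ancestor $c$ of $r$.
\item The descent accepts after finitely many steps.
\end{enumerate}
In particular, the sets $\Psi_r(\cD)$ and their complex conjugates cover $\cR$.
\end{theorem}

We do not claim that the descent always stops when $\mu\notin\cR$.

\subsection{Motivating remarks}

Write $z=2-t^2$ with $t=x+iy\in\Pi$, and put $\xi=\Re z+2=4-x^2+y^2$. Then $|\Im z|=2x|y|$ and
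\[
\tfrac1{16}|\Im z|^2-\xi=(x^2-4)(1+y^2/4).
\]
Therefore $z\notin\cD$ if and only if
\begin{equation}\label{eq:three}
x\le2,\qquad x|y|\le\xi,\qquad x|y|\le\xi^{3/2}.
\end{equation}

In this coordinate the half-plane of \cite{EMS} is the sector-like region $\Re t^2>4$, while $\cD$ contains the whole half-plane $\Re t>2$. The latter is suggested by the Maskit slice \cite{KS93}. In the analogous trace coordinate, that slice contains $\{\Re t>2\}$ and has cusps at the points $2+2ik$.

Since cusps are dense in $\partial\cR$, it is enough to prove \eqref{eq:three} for the values $t=\phi_r(\mu)$ at each cusp $\mu\in H_r$. At the cusp of slope $s$ we have $\phi_s=2$. We show by a discrete maximum principle that no ancestor of $s$ has larger real part, and then extend this bound to the other slopes by induction. Feeding the bound back into \eqref{eq:fan} gives the other two inequalities.

\subsection{The Lyndon--Ullman cone}

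The bound of Lyndon and Ullman \cite{LU} confines the complement of $\cR$ to a cone of opening $\pi/3$ at $\mu=4$. This is the origin of the angle $5\pi/3$ suggested in \cite{EMS}. That angle already fails for the slope $1/2$. Indeed $\Psi_{1/2}$ sends $z=(5+3i\sqrt7)/2$ to the cusp $(3+i\sqrt7)/2$ of slope $2/3$, although $\arg(z+2)>\pi/6$. The correct angle is as follows.

\begin{corollary}\label{cor:sector}
Let $0<\Theta<\pi$. The sector $\{|\arg(-2-z)|<\Theta\}$ is mapped into $\cR$ by every $\Psi_r$ if and only if $\Theta\le\frac\pi2+\arctan\frac12$.
\end{corollary}
\begin{proof}
For $\Theta=\frac\pi2+\arctan\frac12$ the sector is $\{\Re z<-2+|\Im z|/2\}$, which lies in $\cD$. Any wider sector contains a neighbourhood of $2+8i$, and so contains obstructed points by Theorem~\ref{thm:sharp}(1).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The first two subsections concern only complex numbers satisfying the Markoff relations. In the third we apply them at a cusp.

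\subsection{Fans}

Let $t=x+iy$ with $x,y>0$. A \emph{fan} about $t$ is a sequence $w_j=a_j-ib_j$, where $0\le j\le m$ and $m\ge2$, such that
\begin{itemize}
\item for $0<j<m$, the relations \eqref{eq:fan} hold and $a_j,b_j>0$;
\item $b_0\le0$ and $b_m\le0$.
\end{itemize}
For $0<j<m$ the linear relation reads
\begin{equation}\label{eq:lin}
a_{j-1}+a_{j+1}=xa_j+yb_j,\qquad b_{j-1}+b_{j+1}=xb_j-ya_j .
\end{equation}

Choose $j$ with $b_j$ maximal; necessarily $0<j<m$. Write $a,b$ for $a_j,b_j$ and $a_\pm,b_\pm$ for $a_{j\pm1},b_{j\pm1}$. Put $d_\pm=b-b_\pm\ge0$, so that $d_-+d_+=(2-x)b+ya$. The imaginary part of the quadratic relation is $a_-b_++a_+b_-=2ab-2xy$. By \eqref{eq:lin} this is the same as
\[
a_-d_++a_+d_-=2xy+yb^2+(x-2)ab .
\]
So if every term of the fan has real part at most $M$, then
\begin{equation}\label{eq:key}
2xy+yb^2+(x-2)ab\le M\bigl((2-x)b+ya\bigr).
\end{equation}
The maximum principle follows at once.

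\begin{lemma}\label{lem:max}
If $x\ge2$, then every fan about $t$ has a term with real part greater than $x$.
\end{lemma}
\begin{proof}
Otherwise \eqref{eq:key} holds with $M=x$. Its left side exceeds $2xy$ and its right side is at most $xya$, so $a>2$. But \eqref{eq:lin} gives $xa<a_-+a_+\le2x$.
\end{proof}

In the next two lemmas we write $\eps=2-x$ and $\xi=4-x^2+y^2$.

\begin{lemma}\label{lem:sector}
Suppose that $x\le2$, and that there is a fan about $t$ all of whose terms have real part at most $2$. Then $xy\le\xi$.
\end{lemma}
\begin{proof}
Suppose instead that $x^2+xy-y^2>4$, that is,
\begin{equation}\label{eq:contra}
0\le\eps(2+x)<y(x-y).
\end{equation}
Then $y<x\le2$ and $\eps<y/2$. Also $x>1$, because $xy-y^2\le x^2/4$.

\emph{The case $m=2$.} By \eqref{eq:fan},
\begin{equation}\label{eq:m2}
(w_0-2)(w_2-2)=(t-w_1)^2+4 .
\end{equation}
Both factors on the left lie in the closed second quadrant, so the imaginary part $2(x-a_1)(y+b_1)$ is at most $0$. Thus $a_1\ge x$. Put $\kappa=2-y-b_1<2$. By \eqref{eq:lin} and \eqref{eq:contra},
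\[
0\le(2-a_0)+(2-a_2)\le4-x^2-yb_1<y(x-y-b_1)\le y\kappa .
\]
Hence $\kappa>0$, and the real part of the left side of \eqref{eq:m2} is at most $(2-a_0)(2-a_2)<\kappa^2$. The real part of the right side is at least $4-(y+b_1)^2=\kappa(4-\kappa)>\kappa^2$. This is a contradiction.

\emph{The case $m\ge3$.} By \eqref{eq:lin} the sequence $b_j$ is concave. Take an index where it is maximal, together with the adjacent index where it is larger. Neither is an end of the fan, because $m\ge3$. After renumbering, and reversing the order if necessary, we obtain four consecutive terms $w_0,w_1,w_2,w_3$ with
\[
b_1\ge b_2\ge\max\{b_0,b_3\},\qquad b_2>0 .
\]
The relations \eqref{eq:fan} give
\[
w_0+w_3=(t-1)(w_1+w_2),\qquad w_0w_3=w_1w_2+t^3 .
\]
So, with $e=2-ib_2$,
\[
(w_0-e)(w_3-e)-(w_1-e)(w_2-e)=t^3-e(t-2)(w_1+w_2).
\]
The numbers $w_0-e$ and $w_3-e$ lie in the closed second quadrant. The number $w_1-e$ lies in the closed third quadrant, and $w_2-e$ is real and at most $0$. Hence the left side has imaginary part at most $0$. Writing $w_1+w_2=2(\alpha-i\beta)$, this says that
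\[
y(3x^2-y^2)\le4(y\alpha+\eps\beta)-2b_2(y\beta-\eps\alpha).
\]
Put $\zeta=2-\alpha\ge0$, $B=y\beta$ and $B'=yb_2$, so that $0<B'\le B$. Multiplying by $y$ and using $\alpha\le2$ in the last term, we find
\begin{align*}
y^2(3x^2-y^2-8)&\le-4y^2\zeta+4\eps(B+B')-2BB'\\
&=-4y^2\zeta+8\eps^2+2(B-2\eps)(2\eps-B').
\end{align*}
On the other hand $3x^2-y^2-8=(x-y)^2+2(x^2+xy-y^2-4)$. By \eqref{eq:contra}, the left side above therefore exceeds $(2+x)^2\eps^2\ge8\eps^2$. Thus
\begin{equation}\label{eq:BB}
0\le2y^2\zeta<(B-2\eps)(2\eps-B').
\end{equation}
Since $B'\le B$, this forces $B'<2\eps<B$. In particular $b_2<2\eps/y<1$.

Next, $4\ge a_0+a_3=2(x-1)\alpha+2B$ gives $B-2\eps\le(x-1)\zeta\le\zeta$. So \eqref{eq:BB} implies
\[
2y^2<2\eps-B'<B-B'=y(b_1-b_2)/2,
\]
that is, $b_1-b_2>4y$. But $xb_1-ya_1=b_0+b_2\le2b_2$ gives
\[
x(b_1-b_2)\le\eps b_2+2y<3y .
\]
As $x>1$, this is a contradiction.
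\end{proof}

\begin{lemma}\label{lem:cusp}
Under the hypotheses of Lemma~\ref{lem:sector}, we also have $xy\le\xi^{3/2}$.
\end{lemma}
\begin{proof}
We return to the notation of \eqref{eq:key}. Put $\gamma=a_-+a_+-2a=yb-\eps a$. With $M=2$, inequality \eqref{eq:key} reads
\[
b\gamma\le2\eps b+2y(a-x).
\]
So $\gamma\le2\eps$ if $a\le x$. If $a>x$, then $\gamma\le4-2a\le2\eps$ as well. It follows that $yb\le4\eps$. Since $0<a+\gamma/2\le2$, it also follows that
\[
a_-a_+-a^2\le(a+\gamma/2)^2-a^2\le4\eps .
\]
Moreover
\[
b^2-b_-b_+\le b(d_-+d_+)=\eps b^2+yab\le16\eps^3/y^2+8\eps .
\]
The real part of the quadratic relation in \eqref{eq:fan} now gives
\begin{equation}\label{eq:cusp}
x^2-y^2=(a_-a_+-a^2)+(b^2-b_-b_+)\le12\eps+16\eps^3/y^2 .
\end{equation}

By Lemma~\ref{lem:sector} we may assume that $\xi<1$. Then $x^2-y^2>3$. Put $u=4-x^2=\xi-y^2$, so that $\eps=u/(2+x)\le u/3.7$. Suppose that $x^2y^2>\xi^3$. Then $u<\xi-\xi^3/4<3/4$. Also
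\[
(4-u)y^2>(u+y^2)^3\ge u^3+3u^2y^2,
\]
so $u^3/y^2<4-u-3u^2$. Substituting in \eqref{eq:cusp} gives
\[
3<3.25\,u+0.32\,(4-u-3u^2).
\]
The right side is increasing on $[0,3/4]$ and equals $2.9375$ at $u=3/4$. This is a contradiction.
\end{proof}

\subsection{Parents on the same side of the real axis}

\begin{lemma}\label{lem:side}
Let $u,v,w,w'\in\Pi$ satisfy $w+w'=uv$ and $ww'=u^2+v^2$. Suppose that $u$ and $v$ have real parts at most $2$, have non-negative imaginary parts, and are not both real. Suppose also that $\arg w'\le\arg u+\arg v$. Then
\[
\Re w\le2,\qquad \Im w\ge\Re w,\qquad \arg w>\arg u+\arg v .
\]
\end{lemma}
\begin{proof}
Put $\sigma=\arg u+\arg v$ and $uv=A+iB$. Since $uv=w+w'\in\Pi$, we have $0<\sigma<\pi/2$. Also $0<A\le\Re u\,\Re v\le4$.

Let $h=w'/(uv)$. The hypothesis on $\arg w'$ gives $\Im h\le0$. The number $h(1-h)=u^{-2}+v^{-2}$ has negative imaginary part, and this imaginary part equals $(1-2\Re h)\Im h$. Hence $\Im h<0$ and $\Re h<1/2$. So $1-h$ and $1-2h$ lie in the open first quadrant. It follows that $w=uv(1-h)$ has argument greater than $\sigma$, and that $\delta=w-w'=uv(1-2h)$ has positive imaginary part.

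Now $\delta^2=(u^2-4)(v^2-4)-16$, and both $u^2-4$ and $v^2-4$ lie in the closed second quadrant. So $\Im\delta^2\le0$, and therefore $\Re\delta\le0$. As $2w=uv+\delta$, we obtain $\Re w\le A/2\le2$.

It remains to show that $2\Im w=B+\Im\delta$ is at least $A$. We may assume that $B<A$, so that $\sigma<\pi/4$. By the inequality of the arithmetic and geometric means,
\begin{align*}
\Re(u^2+v^2)&\ge2|uv|\sqrt{\cos(2\arg u)\cos(2\arg v)}\\
&\ge2|uv|\sqrt{\cos2\sigma}=2\sqrt{A^2-B^2}\ge2(A-B).
\end{align*}
Since $\delta^2=u^2v^2-4(u^2+v^2)$ and $A\le4$, we conclude that
\[
(\Im\delta)^2\ge-\Re\delta^2\ge(A-B)(8-A-B)\ge(A-B)^2 .\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:atcusp}
Let $0<s<1$ and $\mu=\psi_s(2)$. If $r$ is a slope with $\mu\in H_r$, then $t=\phi_r(\mu)$ satisfies \eqref{eq:three}. Equivalently, $P_r(\mu)\notin\cD$.
\end{lemma}
\begin{proof}
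All functions are evaluated at $\mu$. Let $C$ consist of $s$ and its ancestors.

\emph{Slopes in $C$.} Let $c\in C$ with $c>s$, and let $c_0,c_1,\dots$ be the slopes introduced before \eqref{eq:fan}. Then $c_1<s$, and there is a least $m\ge2$ with $c_m\ge s$. For $1\le j<m$ we have $c_j<s<c$, so $c_{j+1}\in C$. Also $c_1\in C$, and either $c_0\in C$ with $c_0>s$, or $c_0=1/0$. By Corollary~\ref{cor:sign}, the values $\phi_{c_0},\dots,\phi_{c_m}$ form a fan about $\phi_c$. If instead $c<s$, the symmetry \eqref{eq:sym} provides a fan about $\overline{\phi_c}$. In either case, the real part of each term is $0$ or $\Re\phi_d$ for some $d\in C$.

Suppose that the maximum of $\Re\phi_c$ over the finite set $C$ exceeds $2$. It is then attained at some $c\ne s$, and the fan just constructed contradicts Lemma~\ref{lem:max}. So $\Re\phi_c\le2$ throughout $C$. Lemmas~\ref{lem:sector} and~\ref{lem:cusp} now give \eqref{eq:three} for every $c\in C\setminus\{s\}$. For $c=s$ it is trivial.

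\emph{Slopes outside $C$.} By symmetry we may take $r>s$. We show by induction on $q_r$ that if $r>s$, $r\notin C$ and $\mu\in H_r$, then
\begin{equation}\label{eq:ind}
\Re\phi_r\le2,\qquad\Im\phi_r\ge\Re\phi_r,\qquad\arg\phi_r>\arg\phi_{r^-}+\arg\phi_{r^+}.
\end{equation}
The first two of these imply \eqref{eq:three}, since they give $x\le2$, $\xi\ge4$ and $xy\le y^2\le\xi$.

As $r\notin C$, we have $r\ne1/2$ and $s\le r^-<r^+$. Each parent of $r$ either lies in $C$ or is covered by the inductive hypothesis. So $u=\phi_{r^-}$ and $v=\phi_{r^+}$ have real parts at most $2$, and $\Im u\ge0$ and $\Im v>0$. The numbers $u$, $v$, $w=\phi_r$ and $w'=\phi_{r^\circ}$ lie in $\Pi$, because $\mu\in H_r$.

Let $c$ be the younger parent of $r$ and let $c'$ be the other. The parents of $c$ are $c'$ and $r^\circ$.
\begin{itemize}
\item If $c\in C$, then $s$ lies strictly between $c'$ and $r^\circ$. Since $c'\ge s$, we have $r^\circ<s$. So $\arg w'<0$ by Corollary~\ref{cor:sign}.
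\item If $c\notin C$, then \eqref{eq:ind} for $c$ gives $\arg\phi_c>\arg\phi_{c'}+\arg w'\ge\arg w'$.
\end{itemize}
In both cases $\arg w'\le\arg u+\arg v$, and Lemma~\ref{lem:side} gives \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $U=\Psi_r(\cD)$ is open and connected. It meets $\cR$, since it contains an arc of the pleating ray. We claim that it contains no cusp.

If $0<r<1$, then $U\subset H_r\subset\IH$, and the claim is Lemma~\ref{lem:atcusp}. If $r=0$ or $r=1$, the same lemma shows that $U$ contains no cusp in $\IH$. In these two cases $U$ is symmetric about the real axis and does not contain $\pm4$, so again the claim holds.

Since $U$ is open, Theorem~\ref{thm:known}(3) shows that it is disjoint from $\partial\cR$. Since it is connected, it lies in $\cR$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:descent}}\label{sec:last}

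\subsection{Cusps approaching $\mu=4$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:sym}, the set of obstructed points is invariant under complex conjugation. Put $s_n=(n-1)/n$, and for $n\ge2$ let $\mu_n=\psi_{s_n}(2)$. The ancestors of $s_n$ are $1$ and $s_1,\dots,s_{n-1}$. Write
\[
t_n=\sqrt{\mu_n}=2\cos\theta_n,\qquad v_k=\phi_{s_{n-k}}(\mu_n)\quad(0\le k<n),\qquad v_n=0 .
\]
For $0\le k\le n-2$ the point $2-v_k^2$ is obstructed, since $\Psi_{s_{n-k}}$ sends it to the cusp $\mu_n$. For $0<k<n$ we have $0<\Re v_k\le2$ and $\Im v_k<0$, by Lemma~\ref{lem:atcusp} and Corollary~\ref{cor:sign}.

Since $v_0=2$, the Markoff equation gives $(v_1-t_n)^2=-4$, and the signs force $v_1=t_n-2i$. Solving $v_{k-1}+v_{k+1}=t_nv_k$, we find
\begin{equation}\label{eq:vk}
v_k=2\cos k\theta_n-2i\,\frac{\sin k\theta_n}{\sin\theta_n},\qquad0\le k\le n .
\end{equation}

We first show that $t_n\to2$. The $t_n$ are bounded, as $0<\Re t_n\le2$ and $0<\Im t_n<2$. Let $t=2\cos\theta$ be a subsequential limit. Each $v_k$ is a fixed polynomial in $t_n$, so it has a limit $v_k^*$ along the subsequence, with $0\le\Re v_k^*\le2$ and $\Im v_k^*\le0$. For $k\ge1$,
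\[
\Im t\,|\Im v_k^*|\le\Re(tv_k^*)=\Re(v_{k-1}^*+v_{k+1}^*)\le4 .
\]
If $\Im t>0$, the sequence $v_k^*$ is therefore bounded. This is impossible, because then $\theta$ is not real and both coefficients in
\[
v_k^*=(1-1/\sin\theta)e^{ik\theta}+(1+1/\sin\theta)e^{-ik\theta}
\]
are non-zero. So $t\in[0,2]$. Now $\Re v_k^*=2\cos k\theta\ge0$ for all $k$, which forces $t=2$.

For fixed $k$ it follows that $v_k\to2-2ik$, and so $2-v_k^2\to4k^2-2+8ik$. This proves (1).

We may take $\theta_n\to0$ with $\Re\theta_n>0$. The equation $v_n=0$ reads $\tan n\theta_n=-i\sin\theta_n$. Hence
\[
(n+i)\theta_n=l_n\pi+O(|\theta_n|^3)
\]
for some integer $l_n$. For large $n$ we have $l_n\ge1$, and $\arg\theta_n\to0$ and $\Im(n\theta_n)\to0$. If $l_n\ge2$ along a subsequence, we can choose $k<n$ with $k\theta_n\to3\pi/2$. Then $v_k\sim2i/\theta_n$ by \eqref{eq:vk}, contrary to $\Im v_k<0$. Therefore
\begin{equation}\label{eq:theta}
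\theta_n=\frac{\pi}{n+i}+O(n^{-4}).
\end{equation}

The point $z_n=2-\mu_n=-2+4\sin^2\theta_n$ is obstructed, since $\Psi_1(z_n)=\mu_n$. By \eqref{eq:theta}, we have $\Re z_n+2\sim4\pi^2/n^2$ and $|\Im z_n|\sim8\pi^2/n^3$. This proves (3).

For (2) it is enough to consider the points $4Y^2-2+8iY$ of $\partial\cD$ with $Y$ large. Choose the integer $k$ with $g=k-Y\in[1,2)$, and let $n=\lfloor\pi k^{3/2}/\sqrt{6g}\rfloor$. By \eqref{eq:theta},
\[
\theta_n^2=6gk^{-3}\bigl(1+O(k^{-3/2})\bigr).
\]
Hence $\cos k\theta_n=1+O(1/k)$, and
\[
\frac{\sin k\theta_n}{\sin\theta_n}=k-\frac{(k^3-k)\theta_n^2}{6}+O(k^5|\theta_n|^4)=Y+O(1/k).
\]
So $v_k=2-2iY+O(1/Y)$, and the obstructed point $2-v_k^2$ equals $4Y^2-2+8iY+O(1)$.
\end{proof}

\subsection{The descent}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Suppose that the descent accepts at $r$. The ancestors of $r$ are $0$, $1$ and the slopes visited earlier, so (3) implies (2). If (2) holds, then $\mu\in H_r$ and $P_r(\mu)\in\cD$ by \eqref{eq:three}. So $\mu\in\Psi_r(\cD)$, and Theorem~\ref{main} gives (1).

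Now let $\mu\in\cR\cap\IH$. By Theorem~\ref{thm:known}(2), $\mu$ is a limit of points $\mu_n=\psi_{s_n}(x_n)$ with $0<s_n<1$ and $x_n>2$. Passing to a subsequence, we may assume that the $s_n$ are all equal or all distinct. We construct a path of slopes $r_1=1/2,r_2,\dots$, each the younger parent of the next.
\begin{itemize}
\item If every $s_n$ equals $s$, take the finite path ending at $s$.
\item If the $s_n$ are distinct, a diagonal argument gives a further subsequence and an infinite path such that each $r_k$ is an ancestor of $s_n$ for all large $n$.
\end{itemize}
In both cases, letting $n\to\infty$ in Corollary~\ref{cor:sign} shows that
\begin{equation}\label{eq:limit}
\mu\in\overline{H_{r_k}},\qquad\Im\phi_{r_k^-}(\mu)\le0\le\Im\phi_{r_k^+}(\mu)\qquad\text{for all }k .
\end{equation}
From now on all functions are evaluated at $\mu$. By Theorem~\ref{thm:known}(4), no $\phi_r$ lies in $[0,2]$.

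We claim that $\Re\phi_{r_k}>2$ for some $k$. For a finite path this is clear, since $\phi_s=\lim x_n\ge2$ and $\phi_s\ne2$. Suppose that the path is infinite and that $0\le\Re\phi_{r_k}\le2$ for all $k$. Then none of $\phi_0$, $\phi_1$ and the $\phi_{r_k}$ is real, and $|\Im\phi_{r_k}|\to\infty$ by Theorem~\ref{thm:known}(4). Since one parent of $r_k$ is $r_{k-1}$, the left side of
\[
|\Im\phi_{r_k^-}|\,|\Im\phi_{r_k^+}|\le\Re\bigl(\phi_{r_k^-}\phi_{r_k^+}\bigr)=\Re\phi_{r_k}+\Re\phi_{r_k^\circ}
\]
tends to infinity. The right side is bounded. This contradiction proves the claim.

Take the least $k$ with $\Re\phi_{r_k}>2$. By \eqref{eq:limit} and Theorem~\ref{thm:univalent}, we have $\mu\in H_{r_k}$. So for $j<k$ the number $\phi_{r_j}$ has real part in $(0,2]$, and hence is not real. By \eqref{eq:limit}, its imaginary part is positive when $r_{j+1}<r_j$ and negative when $r_{j+1}>r_j$. The descent therefore follows the path $r_1,\dots,r_k$ and accepts. This proves (3).

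Finally, the real points of $\cR$ are those with $|\mu|>4$, and they lie in $\Psi_0(\cD)\cup\Psi_1(\cD)$.
\end{proof}

\end{document}
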